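\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ese}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{que}{Question}
\def\R{\mathbb{R}}
\def\g{\mathfrak{g}}
\def\B{\mathcal{B}}

\title{Averages and the $\ell^{q,1}$-cohomology of nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, below the top degree, the $\ell^{q,1}$ cohomology of every simply connected nilpotent Lie group vanishes from an explicit exponent $q$ on, endpoint included. The exponent is optimal when the two Lie algebra cohomology spaces involved have one weight each. Averages of closed $L^1$ forms vanish under a similar condition, but not in general: in dimension $n\geq 8$, the only positive degrees in which they vanish for all such groups are $1$ and $n-1$.
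\end{abstract}
\maketitle

\section{Introduction}

\subsection{From primitives of $L^1$ forms to averages}

A closed $k$-form $\omega\in L^1(\R^n)$ can be integrated by convolution with a kernel of size $|x|^{1-n}$, and the resulting primitive lies in weak $L^{n/(n-1)}$. If $k=n\ge 2$ and $\int\omega\neq0$, no primitive lies in $L^{n/(n-1)}$ itself. If $k<n$, one does; this goes back to J.~Bourgain and H.~Brezis \cite{BB}, see \cite{BFP}. What becomes of this dichotomy on a noncommutative group?

On an $n$-dimensional Lie group $G$, the role of $\int\omega$ is played by the \emph{averages}
$$
\int_G\omega\wedge\beta,\qquad \beta\text{ a closed left-invariant }(n-k)\text{-form}.
$$
They depend only on the class of $\beta$ in $H^{n-k}(\g)$, and they make up the \emph{averaging pairing} in degree $k$, introduced by P.~Pansu and F.~Tripaldi \cite{PT}. These authors showed that it is zero for $k<n$ when $G$ is abelian or a Heisenberg group. Using \cite{BFP}, they deduced for which $q$ the $\ell^{q,1}$ cohomology of these groups vanishes. We take up both problems for an arbitrary simply connected nilpotent Lie group, which is what $G$ denotes from now on.

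\subsection{$\ell^{q,1}$ cohomology and weights}

Give $G$ a left-invariant Riemannian metric. Its $\ell^{q,1}$ cohomology is the space of $\ell^1$ cocycles of a bounded geometry triangulation, modulo those which are coboundaries of $\ell^q$ cochains. We use it only through \cite[Theorem 3.3]{PR}. Let $W^{N,p}$ be the space of smooth forms whose derivatives of order at most $N$ are in $L^p$. That theorem states that, for $1\le q\le\infty$ and all large enough $N$ and $N'$,
\begin{equation}\label{leray}
\ell^{q,1}H^k(G)\simeq\{\text{closed $k$-forms in }W^{N,1}\}\big/\big(W^{N,1}\cap d\,W^{N',q}\big).
\end{equation}

A \emph{weighted basis} of $\g$ is a basis $X_1,\dots,X_n$, together with positive integers $\nu_1,\dots,\nu_n$, whose structure constants $c_{ij}^l$ vanish unless $\nu_l\geq\nu_i+\nu_j$. The lower central series provides one, and so does every grading by positive integers. Keeping only the $c_{ij}^l$ with $\nu_l=\nu_i+\nu_j$ defines a graded Lie algebra $\g_0$. For a Carnot group with its usual weights, $\g_0=\g$.

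Put $Q=\sum\nu_i$. Let $\theta^1,\dots,\theta^n$ be the dual basis, and give the monomial $\theta^I$ the weight $\nu(I)=\sum_{i\in I}\nu_i$. For $0\le j\le n$, the space $H^j(\g_0)$ is nonzero and graded by weight. We write $w_-(j)$ and $w_+(j)$ for its least and greatest weights, and we call the degree $j$ \emph{pure} if they are equal. By Poincar\'e duality,
\begin{equation}\label{duality}
w_+(j)=Q-w_-(n-j).
\end{equation}
Theorems \ref{averages} and \ref{main} hold for every choice of weighted basis.

\subsection{Vanishing of averages}

\begin{que}
Which averages of a closed $L^1$ form are forced to be zero?
\end{que}

\begin{theorem}\label{averages}
Let $1\le k<n$ and let $\omega$ be a closed $L^1$ $k$-form on $G$. Then $\int_G\omega\wedge\beta=0$ for every closed left-invariant $(n-k)$-form $\beta$ whose monomials have weight at most $w_-(n-k)$. If the degree $k$ is pure, the averaging pairing vanishes in degree $k$.
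\end{theorem}

For abelian and Heisenberg groups all degrees are pure, so this contains \cite[Theorem 1.2]{PT}.

\subsection{Vanishing of $\ell^{q,1}$ cohomology}

\begin{que}
For which $q$ does $\ell^{q,1}H^k(G)$ vanish?
\end{que}

Our main result requires neither purity nor the vanishing of averages.

\begin{theorem}\label{main}
Let $G$ be a simply connected nilpotent Lie group of dimension $n$, let $1\le k<n$, and set
$$
q_k=\frac{Q}{Q-\big(w_+(k)-w_-(k-1)\big)}.
$$
\begin{enumerate}
\item[(i)] If $q\geq q_k$, then $\ell^{q,1}H^k(G)=0$.
\item[(ii)] If $0\le 1-\frac1q<\frac{w_-(k)-w_+(k-1)}{Q}$, then $\ell^{q,1}H^k(G)\neq0$.
\end{enumerate}
In particular, if the degrees $k-1$ and $k$ are pure, $\ell^{q,1}H^k(G)=0$ if and only if $q\ge q_k$.
\end{theorem}

One always has $1<q_k\le Q/(n-1)$. On Carnot groups, dilations turn (i) into a scale invariant inequality for Rumin's complex $(E_0^\bullet,d_c)$.

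\begin{cor}\label{poincare}
Let $G$ be a Carnot group with its usual weights, let $1\le k<n$, and assume that the degrees $k-1$ and $k$ are pure. Every $d_c$-closed Rumin $k$-form $\omega\in L^1$ can be written $\omega=d_c\phi$ with $\|\phi\|_{q_k}\le C\|\omega\|_1$.
\end{cor}

For Carnot groups and $1<p<q<\infty$, P.~Pansu and M.~Rumin \cite{PR} proved that $\ell^{q,p}H^k(G)=0$ when $\frac1p-\frac1q\geq\frac{w_+(k)-w_-(k-1)}{Q}$. Part (i) is the endpoint $p=1$ of their theorem, with the Carnot assumption removed. Apart from the classical case $k=1$, we know of this endpoint only for abelian and Heisenberg groups \cite{BFP,PT} and for the $5$-dimensional Cartan group, for which Corollary \ref{poincare} was recently obtained by A.~Baldi and A.~Rosa \cite{BR}. These works rest on estimates of Bourgain--Brezis type, whose subelliptic versions \cite{CVS,VSY} impose a condition on the symmetrized symbol of the operator. We do not use such estimates. Part (ii) is known for Carnot groups and for graded groups \cite{PR,Tr}; we include a short proof which covers the other cases.

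When one of the two degrees is not pure, a gap remains between (i) and (ii), as it does in \cite{PR} for $p>1$. We do not close it.

\subsection{Averages which survive}

\begin{que}
Does the averaging pairing vanish below the top degree on all nilpotent groups?
\end{que}

It does not, even on Carnot groups.

\begin{theorem}\label{survive}
Let $1\le k<n$.
\begin{enumerate}
\item[(i)] If $k=1$, $k=n-1$ or $n\le4$, the averaging pairing vanishes in degree $k$ on every simply connected nilpotent Lie group of dimension $n$.
\item[(ii)] It is nonzero in degree $3$ on the $5$-dimensional model filiform group, and in degree $2$ on the $7$-dimensional quaternionic Heisenberg group.
\item[(iii)] If $n\geq8$ and $2\le k\le n-2$, it is nonzero in degree $k$ on some Carnot group of dimension $n$.
\end{enumerate}
\end{theorem}

The forms constructed for (ii) and (iii) belong to every $W^{N,1}$. Hence the pairing is nonzero on $\ell^{q,1}H^k(G)$ for every $q$ for which it is defined, in particular in the range given by \cite[Theorem 1.1]{PT}. Since averages are continuous on $L^1$, these forms are nonzero even in reduced $\ell^1$ cohomology.

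\subsection{Methods}

Consider first $\R^n$. A constant form of positive degree agrees on a large ball with a uniformly bounded, compactly supported exact form, obtained by cutting off a linear primitive. This kills averages, as in \cite{PT}. It also controls primitives. Indeed, a primitive of $\omega$ is an integral over scales $R$ of terms $R^{1-n}\int\omega\wedge\psi$, where $\psi$ is a bump of width $R$. After subtracting an exact form, $\psi$ vanishes at any point we choose. So each term is bounded by the distance from $|\omega|$ to a point mass at scale $R$, and these distances can be summed. The subtraction is an idea of P.~Bousquet and J.~Van Schaftingen \cite{BVS}. Summing distances to point masses over all scales is an idea used by D.~Stolyarov \cite{St} in $\R^n$; see \cite{St2} for anisotropic Euclidean inequalities of the same kind.

On a nilpotent group, primitives of invariant forms grow polynomially, and the cut-off creates unbounded terms. We remove them with a power of Rumin's retraction \cite{Ru}, which still makes sense without a grading. This succeeds for forms of least weight, and these are the only ones that matter at the exponent $q_k$.

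For Theorem \ref{survive}, we look for forms which are homogeneous at infinity and whose differential has compactly supported part of lowest weight. The other components then decay fast enough to be integrable.

\subsection{Organization of the paper}

Section \ref{cutoffs} builds the cut-offs, and Section \ref{vanishing} derives Theorem \ref{averages}. Section \ref{masses} compares closed forms with point masses. Theorem \ref{main} and its corollary are proved in Section \ref{primitives}, and Theorem \ref{survive} in Section \ref{examples}.

\section{Cut-offs on nilpotent groups}\label{cutoffs}

Fix a weighted basis. Forms are written $\gamma=\sum\gamma_I\theta^I$ and treated as vector valued functions: $|\gamma|$ is the norm of $(\gamma_I)$, and vector fields act on the coefficients $\gamma_I$. A word $X^\alpha=X_{i_1}\cdots X_{i_m}$ has weight $\nu(\alpha)=\nu_{i_1}+\dots+\nu_{i_m}$. An $L^1$ form $\omega$ is closed if $\int\omega\wedge d\tau=0$ for all smooth compactly supported $\tau$. Constants $C$ never depend on $\omega$, on the scale $R$, or on points of $G$.

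\subsection{Dilations and balls}

Identify $G$ with $\R^n$ by exponential coordinates. Haar measure is Lebesgue measure and $x^{-1}=-x$. The maps $\delta_R(x)=(R^{\nu_i}x_i)_i$ are generated by the vector field $E=\sum\nu_ix_i\partial_i$. They are automorphisms if $\g=\g_0$, but not otherwise. Degrees of polynomials are computed with $\deg x_i=\nu_i$, and a polynomial of negative degree is zero.

The matrices of polynomials $(a_{li})$ such that
\begin{equation}\label{degrees}
\deg a_{li}\le\nu_l-\nu_i
\end{equation}
form an algebra containing $1$ and the nilpotent matrix $\operatorname{ad}x$. It therefore contains $\operatorname{Ad}_x$, the matrix $(1-e^{-\operatorname{ad}x})/\operatorname{ad}x$ which expresses the $\theta^l$ in terms of the $dx_i$, and their inverses. In particular $X_i=\sum_la_{li}\partial_l$ with $(a_{li})$ as in \eqref{degrees}. The same is true of the right-invariant fields $\widetilde X_i$.

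Put $\langle x\rangle=\max\{1,|x_1|^{1/\nu_1},\dots,|x_n|^{1/\nu_n}\}$ and $\rho(x,y)=\langle x^{-1}y\rangle$. The function $\rho$ is symmetric, left-invariant and at least $1$. By the Campbell--Hausdorff formula, $(xy)_l$ has degree at most $\nu_l$ in $(x,y)$. Hence there is $A\geq1$ with
\begin{equation}\label{triangle}
\rho(x,z)\le A\max\{\rho(x,y),\rho(y,z)\}.
\end{equation}
Let $B(x,R)=\{y:\rho(x,y)\le R\}$ and $B(R)=B(0,R)$. These balls are empty for $R<1$. For $R\geq1$, $B(R)=\delta_R[-1,1]^n$ has volume $2^nR^Q$.

We fix $\chi\in C_c^\infty(B(2))$ equal to $1$ near $B(1)$, and set $\chi_R=\chi\circ\delta_{1/R}$. We also fix $\eta\in C_c^\infty(B(1))$ with $\int\eta=1$.

\begin{defin}
A family $(\gamma_R)_{R\geq1}$ of smooth forms has \emph{order $v$} if $\gamma_R$ is supported in $B(2R)$ and, for all $\alpha$ and $I$,
$$
|X^\alpha(\gamma_R)_I|\le C_\alpha R^{v-\nu(I)-\nu(\alpha)}.
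$$
\end{defin}

\begin{ese}\label{basic}
Let $f$ be a polynomial of degree at most $v$ and $h\in C_c^\infty(B(2))$. By \eqref{degrees}, applying $X_i$ or $\widetilde X_i$ to $f\cdot(h\circ\delta_{1/R})$ gives a sum of terms $R^{-m}f'\cdot(h'\circ\delta_{1/R})$ with $\deg f'-m\le v-\nu_i$. By iteration, $f\cdot(h\circ\delta_{1/R})$ has order $v$, and its image under $\widetilde X^\alpha$ has order $v-\nu(\alpha)$.
\end{ese}

\subsection{Rumin's retraction}

Write $d=d_0+d_++d_-$. Here $d_+=\sum\theta^i\wedge X_i$, $d_0$ is the Chevalley--Eilenberg differential of $\g_0$, and $d_0+d_-$ is that of $\g$. Thus $d_0$ and $d_-$ are constant matrices, $d_0$ preserves weights and $d_-$ strictly lowers them. It follows that $d$ maps families of order $v$ to families of order $v$.

Let $d_0^{-1}$ be the partial inverse of $d_0$ for the scalar product which makes the $\theta^I$ orthonormal. It preserves weights. Following \cite{Ru}, let $r=1-dd_0^{-1}-d_0^{-1}d$, and put
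$$
\Pi=r^{2Q},\qquad H=d_0^{-1}(1+r+\dots+r^{2Q-1}).
$$
These are left-invariant differential operators. Since $r$ commutes with $d$,
\begin{equation}\label{homotopy}
\Pi=1-dH-Hd,\qquad d\Pi=\Pi d.
\end{equation}

\begin{lemma}\label{retraction}
On $j$-forms, $(\Pi\gamma)_I$ is a fixed linear combination of derivatives $X^\alpha\gamma_J$ with
$$
\nu(\alpha)+\nu(J)\geq\max\{\nu(I),w_-(j)\}.
$$
Consequently, if $(\gamma_R)$ is a family of $j$-forms of order $v$,
\begin{equation}\label{gain}
|X^\alpha(\Pi\gamma_R)_I|\le C_\alpha R^{v-\max\{\nu(I),w_-(j)\}-\nu(\alpha)}.
\end{equation}
If $\g=\g_0$, then $(\Pi\gamma)_I=0$ whenever $\nu(I)<w_-(j)$.
\end{lemma}

\begin{proof}
We have $r=\pi+r_++r_-$, where $r_\pm=-d_\pm d_0^{-1}-d_0^{-1}d_\pm$ and $\pi$ is the orthogonal projection onto $\ker d_0\cap(\operatorname{im}d_0)^\perp\simeq H^j(\g_0)$. Expand $\Pi$ into words of length $2Q$ in these three letters, and apply one word, letter by letter, to $\gamma_J\theta^J$. At each stage we have a combination of terms $(X^\alpha\gamma_J)\theta^I$.

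The number $\nu(\alpha)+\nu(J)-\nu(I)$ starts at $0$. It is unchanged by $\pi$ and $r_+$, and $r_-$ increases it by at least $1$. So $\nu(\alpha)+\nu(J)\geq\nu(I)$ at every stage. The number $\nu(\alpha)$ never decreases, and $r_+$ increases it by at least $1$. If the word contains $\pi$, then $\nu(I)\geq w_-(j)$ just after this letter, so $\nu(\alpha)+\nu(J)\geq w_-(j)$ from then on. If it does not, then $r_+$ or $r_-$ occurs at least $Q$ times, and in both cases we end with $\nu(\alpha)+\nu(J)\geq Q\geq w_-(j)$.

If $\g=\g_0$, then $r_-=0$ and $\nu(\alpha)+\nu(J)=\nu(I)$ throughout. This gives the last assertion.
\end{proof}

\begin{lemma}\label{increasing}
For $0\le j<n$, $w_-(j)<w_-(j+1)$.
\end{lemma}

\begin{proof}
We may assume that $\g=\g_0$, so that $\Pi$ commutes with $\delta_R^*$. Let $\beta$ be a left-invariant form of weight $u=w_-(j+1)$ representing a nonzero class of $H^{j+1}(\g)$. The form $\xi=\frac1u\iota_E\beta$ satisfies $d\xi=\beta$ and $\delta_R^*\xi=R^u\xi$. Hence $(\Pi\xi)_I$ is smooth and homogeneous of degree $u-\nu(I)$. It vanishes unless $\nu(I)\geq w_-(j)$. If $u\le w_-(j)$, all these coefficients are therefore constant. Then $\beta=d(\Pi\xi+H\beta)$ has a left-invariant primitive, a contradiction.
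\end{proof}

\subsection{Exact cut-offs of invariant forms}

Let $\B^j$ be the space of closed left-invariant $j$-forms whose monomials have weight at most $w_-(j)$.

\begin{prop}\label{cutoff}
Let $j\geq1$, $\beta\in\B^j$ and $R\geq1$. There is a smooth form $\tau_R$, supported in $B(2R)$, such that $d\tau_R=\beta$ on $B(R)$ and, everywhere,
$$
|d\tau_R|\le C|\beta|,\qquad |X_i\,d\tau_R|\le C|\beta|R^{-\nu_i}.
$$
\end{prop}

\begin{proof}
Let $v=w_-(j)$. Expressing $\beta$ in the $dx_i$ and using \eqref{degrees}, we get $\beta=\sum_{u=1}^v\beta_u$, where $\beta_u$ is a polynomial form with $\delta_R^*\beta_u=R^u\beta_u$. There is no term with $u=0$ because $j\geq1$. Each $\beta_u$ is closed, so $\xi=\sum_u\frac1u\iota_E\beta_u$ is a primitive of $\beta$. By \eqref{degrees} again, $\deg\xi_I\le v-\nu(I)$. Thus $\chi_R\xi$ has order $v$, and so does its differential. Set
$$
\tau_R=\Pi(\chi_R\xi)+\chi_RH\beta,\qquad\text{so that}\qquad d\tau_R=\Pi d(\chi_R\xi)+d(\chi_RH\beta).
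$$
On $B(R)$, $d\tau_R=\Pi\beta+dH\beta=\beta$. The first term of $d\tau_R$ satisfies the required bounds by \eqref{gain}. So does the second, since $H\beta$ has constant coefficients. The construction is linear in $\beta$, whence the factor $|\beta|$.
\end{proof}

\section{Averages against forms of least weight vanish}\label{vanishing}

\begin{proof}[Proof of Theorem \ref{averages}]
Let $j=n-k$ and $\beta\in\B^j$. The forms $d\tau_R$ of Proposition \ref{cutoff} are uniformly bounded and tend pointwise to $\beta$. By dominated convergence,
$$
\int_G\omega\wedge\beta=\lim_{R\to\infty}\int_G\omega\wedge d\tau_R=0.
$$
The same argument with $d(\chi_R\zeta)$ shows that $\int\omega\wedge d\zeta=0$ for every left-invariant $\zeta$.

Suppose that the degree $k$ is pure. By \eqref{duality}, so is the degree $j$. Let $\beta$ be any closed left-invariant $j$-form, and let $u$ be the greatest weight occurring in it. Its part of weight $u$ is $d_0$-closed. If $u>w_-(j)=w_+(j)$, this part equals $d_0\zeta$ for some $\zeta$ of weight $u$, and $\beta-d\zeta$ only has weights less than $u$. Repeating this, we find that $\beta$ is cohomologous to an element of $\B^j$. Hence $\int\omega\wedge\beta=0$.
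\end{proof}

\begin{ese}\label{extreme}
Degrees $1$ and $n-1$. For the weights of the lower central series, $\g_0$ is generated in weight $1$. So the degree $1$ is pure, and so is the degree $n-1$ by \eqref{duality}.
\end{ese}

\begin{ese}\label{four}
Dimension $4$. There are three nilpotent Lie algebras, and each has a grading for which the degree $2$ is pure. For $\R^4$, take equal weights. For the product of the Heisenberg algebra with $\R$, take the weights $(1,1,2)$ and $2$; then $H^2$ has weight $3$. For the Engel algebra, $d\theta^3=\theta^1\wedge\theta^2$ and $d\theta^4=\theta^1\wedge\theta^3$, take $(1,2,3,4)$; then $H^2$ is spanned by $\theta^1\wedge\theta^4$ and $\theta^2\wedge\theta^3$, both of weight $5$.
\end{ese}

\section{Closed $L^1$ forms and point masses}\label{masses}

For a finite positive measure $\mu$ on $G$ and $R\geq1$, define
$$
F_R(x)=\inf_{z\in G}\int_{B(x,2R)}\min\Big\{1,\frac{\rho(y,z)}R\Big\}\,d\mu(y).
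$$
This is small when the restriction of $\mu$ to $B(x,2R)$ looks like a point mass at scale $R$. It is measurable in $(R,x)$, since $z$ may be restricted to a countable dense set.

\subsection{One scale}

\begin{prop}\label{cancel}
Let $1\le k<n$. Let $(\gamma_R)$ be a family of $(n-k)$-forms of order $v$, with $\gamma_R$ supported in $B(R)$. For every closed $L^1$ $k$-form $\omega$ and every $R\ge1$,
$$
\Big|\int_G\omega\wedge\Pi\gamma_R\Big|\le CR^{v-w_-(n-k)}F_R(0),
$$
where $F_R$ is formed with $d\mu=|\omega|\,dy$.
\end{prop}

\begin{proof}
Let $j=n-k$. Multiplying $\gamma_R$ by a power of $R$, we may assume that $v=w_-(j)$. Put $\psi=\Pi\gamma_R$. By \eqref{gain},
\begin{equation}\label{lipschitz}
|\psi|\le C,\qquad|X_i\psi|\le CR^{-\nu_i},
\end{equation}
and $|\psi_I|\le C/R$ when $\nu(I)>v$. Moreover $d\psi=\Pi d\gamma_R$, so \eqref{gain} in degree $j+1$ and Lemma \ref{increasing} give $|d\psi|\le C/R$.

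Let $z\in B(R)$, and let $b$ be the left-invariant form with coefficients $\psi_I(z)$. Then $db$ has the coefficients of $(d\psi-d_+\psi)(z)$, so $|db|\le C/R$. Now $\B^j$ is the kernel of the linear map
$$
b\longmapsto\big(db,\ (b_I)_{\nu(I)>v}\big)
$$
on the finite dimensional space $\Lambda^j\g^*$. Hence there is $\beta\in\B^j$ with $|b-\beta|\le C/R$, and in particular $|\beta|\le C$. Let $\psi'=\psi-d\tau_R$, where $\tau_R$ is given by Proposition \ref{cutoff}. For $z\notin B(R)$, simply let $\psi'=\psi$.

In both cases $\psi'$ is supported in $B(2R)$, satisfies \eqref{lipschitz}, and $|\psi'(z)|\le C/R$. For $y\in G$, let $g=z^{-1}y$. The path $s\mapsto z\cdot(sg)$ joins $z$ to $y$ with velocity $\sum g_iX_i$, so
$$
|\psi'(y)-\psi'(z)|\le C\sum_i\big(\rho(y,z)/R\big)^{\nu_i}.
$$
Since $\psi'$ is bounded and $\rho\geq1$, we obtain $|\psi'(y)|\le C\min\{1,\rho(y,z)/R\}$. As $\omega$ is closed, $\int\omega\wedge\psi=\int\omega\wedge\psi'$. Taking the infimum over $z$ ends the proof.
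\end{proof}

\subsection{Summing over scales}

With $\mu(B(x,2R))$ in place of $F_R(x)$, the integral in the next statement would be a truncated Riesz potential, and would only belong to weak $L^q$.

\begin{prop}\label{sum}
Let $0<\sigma<Q$ and $q=Q/\sigma$. For every finite positive measure $\mu$,
$$
\Big\|\int_1^\infty R^{-\sigma}F_R\,\frac{dR}R\Big\|_{L^q(G)}\le C\mu(G).
$$
\end{prop}

\begin{proof}
Assume that $\mu(G)=1$, so that $F_R\le1$. Fix $p$ with $1<p<\min\{2,q\}$, and let
$$
J(x)=\int_1^\infty R^{-Q}F_R(x)^p\,\frac{dR}R.
$$
We first show that $\int_GJ\le C$.

Put $m_y(s)=\mu(B(y,s))$ and $L=2A^2$. Given $x$ and $R$, let $B'=B(x,2AR)$ and $t=\mu(B')$. Then $F_R(x)\le t$. By \eqref{triangle}, every $y\in B(x,2R)$ satisfies $B(y,R)\subset B'\subset B(y,LR)$. For such $y$,
$$
\int_{B'}\min\Big\{1,\frac{\rho(y,z)}R\Big\}\,d\mu(z)=\int_0^1\big(t-m_y(sR)\big)\,ds.
$$
If $t>0$, bound the infimum defining $F_R(x)$ by the $\mu$-average over $z\in B'$. This gives
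$$
F_R(x)^p\le t^{p-1}F_R(x)\le\int_{B(x,2R)}\int_0^1t^{p-2}\big(t-m_y(sR)\big)\,ds\,d\mu(y).
$$
By concavity, $(p-1)t^{p-2}(t-u)\le t^{p-1}-u^{p-1}$ for $0\le u\le t$. Since $t\le m_y(LR)$,
$$
F_R(x)^p\le\frac1{p-1}\int_{B(x,2R)}\int_0^1\big(m_y(LR)^{p-1}-m_y(sR)^{p-1}\big)\,ds\,d\mu(y),
$$
and this also holds if $t=0$. The integrand no longer depends on $x$, so integration in $x$ produces the factor $\operatorname{vol}B(y,2R)=CR^Q$. For a nondecreasing function $f$ with values in $[0,1]$ and $T>1$,
$$
\int_1^T\big(f(LR)-f(sR)\big)\frac{dR}R=\int_{sT}^{LT}f(R)\frac{dR}R-\int_s^Lf(R)\frac{dR}R\le\log\frac Ls.
$$
Taking $f=m_y^{p-1}$, we get $\int_GJ\le C\int_0^1\log(L/s)\,ds\le C$.

Now split the integral of the statement at $R=S$. Use H\"older's inequality for $R\le S$, noting that $Q/p>\sigma$, and use $F_R\le1$ for $R>S$. For every $S>0$,
$$
\int_1^\infty R^{-\sigma}F_R(x)\frac{dR}R\le CJ(x)^{1/p}S^{Q/p-\sigma}+CS^{-\sigma}.
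$$
If $J(x)=0$ the left side is zero. Otherwise, the choice $S=J(x)^{-1/Q}$ bounds it by $CJ(x)^{1/q}$. The result follows.
\end{proof}

\section{Primitives at the endpoint exponent}\label{primitives}

\subsection{Homotopies between scales}

We average Cartan's homotopy formula, as is classical in $\R^n$ (see for instance \cite{IL}). Let $t_g(x)=xg$. Let $Y(g)$ be the left-invariant vector field which equals $E$ at the point $g$. Define left-invariant operators
$$
P_R\omega=\int_G\eta(g)\,t_{\delta_Rg}^*\omega\,dg,\qquad K_R\omega=\int_G\eta(g)\,t_{\delta_Rg}^*\big(\iota_{Y(\delta_Rg)}\omega\big)\,dg.
$$
Flows of left-invariant fields are right translations, so $R\frac{\partial}{\partial R}t_{\delta_Rg}^*=t_{\delta_Rg}^*\mathcal L_{Y(\delta_Rg)}$. Thus, if $\omega$ is smooth and closed,
\begin{equation}\label{cartan}
R\frac{\partial}{\partial R}P_R\omega=dK_R\omega,\qquad P_1\omega-\omega=d\widehat K\omega,
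\end{equation}
where $\widehat K\omega=\int_G\int_0^1\eta(g)\,t_{sg}^*(\iota_{\sum g_iX_i}\omega)\,ds\,dg$. The operators $P_1$ and $\widehat K$ are bounded on each $W^{N,1}$, because $t_g^*$ is uniformly bounded there for $g\in B(1)$.

Let $\Pi'$ and $H'$ be the transposes of $\Pi$ and $H$ for the pairing $\int\omega\wedge\gamma$. They are left-invariant differential operators. By \eqref{homotopy}, $\omega-\Pi'\omega=\pm dH'\omega$ when $\omega$ is closed.

\begin{lemma}\label{kernel}
Let $1\le k<n$, let $\omega$ be a smooth closed $L^1$ $k$-form, and let $d\mu=|\omega|\,dy$. For $R\geq1$,
\begin{align*}
|X^\alpha\,\Pi K_R\Pi'\omega|&\le C_\alpha R^{-w_-(k-1)-w_-(n-k)}F_R,\\
|X^\alpha\,\Pi P_R\Pi'\omega|&\le C_\alpha R^{-w_-(k)-w_-(n-k)}F_R.
\end{align*}
\end{lemma}

\begin{proof}
Let $T_R$ be $K_R$ or $P_R$, and let $l=k-1$ or $k$ be the degree of its output. By left invariance, it suffices to prove the bound at the origin.

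On left-invariant forms, $t_g^*$ acts as $\operatorname{Ad}_{g^{-1}}^*$. By \eqref{degrees}, the $i$-th coordinate of $Y(g)$ has degree at most $\nu_i$. So the coefficient of $\theta^J$ in $t_g^*\theta^I$, or in $t_g^*\iota_{Y(g)}\theta^I$, is a polynomial $f_{IJ}(g)$ of degree at most $\nu(I)-\nu(J)$. For every smooth $k$-form $\lambda$,
$$
(T_R\lambda)_J(x)=\sum_I\int_G\kappa_{IJ}(x^{-1}y)\lambda_I(y)\,dy,\qquad\kappa_{IJ}=R^{-Q}f_{IJ}\cdot(\eta\circ\delta_{1/R}).
$$
Differentiating along $X_i$ in $x$ replaces $\kappa_{IJ}$ with $-\widetilde X_i\kappa_{IJ}$. The monomial complementary to $\theta^I$ has weight $Q-\nu(I)$. Hence, by Example \ref{basic}, $X^\alpha(T_R\lambda)_J(0)$ is the integral of the wedge product of $\lambda$ with a family of order $-\nu(J)-\nu(\alpha)$, supported in $B(R)$.

By Lemma \ref{retraction}, each coefficient of $X^\alpha\Pi T_R\lambda$ at the origin therefore equals $\int\lambda\wedge\gamma_R$, where $(\gamma_R)$ has order $-w_-(l)$, is supported in $B(R)$ and does not depend on $\lambda$. For $\lambda=\Pi'\omega$ this is $\int\omega\wedge\Pi\gamma_R$, and Proposition \ref{cancel} applies.
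\end{proof}

\subsection{Construction of the primitive}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $\sigma=w_-(k-1)+w_-(n-k)$. By \eqref{duality}, $q_k=Q/\sigma$. Lemma \ref{increasing} gives
$$
n-1\le\sigma<w_+(k)+w_-(n-k)=Q.
$$
Let $\omega\in W^{N,1}$ be a closed $k$-form and $\omega'=\Pi'\omega$. Set
$$
\phi_1=-\int_1^\infty\Pi K_R\omega'\,\frac{dR}R.
$$
Since $F_R\le\|\omega\|_1$, Lemma \ref{kernel} shows that this integral converges uniformly with all its derivatives $X^\alpha$, and that $\|X^\alpha\phi_1\|_\infty\le C_\alpha\|\omega\|_1$. Lemma \ref{kernel} and Proposition \ref{sum} give
$$
\|X^\alpha\phi_1\|_{q_k}\le C_\alpha\|\omega\|_1.
$$
The same bound follows in $L^q$ for all $q\geq q_k$. By \eqref{cartan} and the second estimate of Lemma \ref{kernel},
$$
d\phi_1=\Pi P_1\omega'-\lim_{R\to\infty}\Pi P_R\omega'=\Pi P_1\omega'.
$$
The remainder is
$$
\omega-\Pi P_1\omega'=(\omega-\omega')+(\omega'-P_1\omega')+(1-\Pi)P_1\omega'=d\phi_0,
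$$
where $\phi_0=\pm H'\omega-\widehat K\omega'+HP_1\omega'$. The map $\omega\mapsto\phi_0$ is bounded from $W^{N,1}$ to $W^{N-4Q,1}$. If $N\geq N'+4Q+n+1$, the latter space embeds in $W^{N',1}\cap W^{N',\infty}$ by Sobolev's theorem. So $\phi=\phi_0+\phi_1$ satisfies
\begin{equation}\label{estimate}
d\phi=\omega,\qquad\|\phi\|_{W^{N',q}}\le C\|\omega\|_{W^{N,1}}\qquad(q\geq q_k).
\end{equation}
We conclude with \eqref{leray}.
\end{proof}

\subsection{Linking and sharpness}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $q'$ be the exponent conjugate to $q$. By assumption,
$$
\epsilon=w_-(k)-w_+(k-1)-Q/q'>0.
$$
In the interior of $B(1)$, take two discs of dimensions $n-k+1$ and $k$ whose boundaries are disjoint and have linking number $\pm1$. Smoothing their currents of integration gives a $(k-1)$-form $a$ and an $(n-k)$-form $b$, supported in $B(1)$, such that $da$ and $db$ have disjoint supports and $\int da\wedge b=\pm1$.

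The families $a_R=\delta_{1/R}^*a$ and $b_R=\delta_{1/R}^*b$ have order $0$, by \eqref{degrees} and Example \ref{basic}. Put
$$
\omega_R=\Pi da_R=da_R-dHda_R,\qquad\psi_R=\Pi db_R=d(b_R-Hdb_R).
$$
By \eqref{gain} and \eqref{duality},
$$
\|\omega_R\|_{W^{N,1}}\le CR^{Q-w_-(k)},\qquad\|\psi_R\|_{q'}\le CR^{Q/q'-Q+w_+(k-1)}.
$$
Suppose that $d\phi=\omega_R$ on $B(R)$. Since $H$ does not enlarge supports, Stokes' formula gives
$$
\Big|\int\phi\wedge\psi_R\Big|=\Big|\int\omega_R\wedge(b_R-Hdb_R)\Big|=\Big|\int da_R\wedge b_R\Big|=1.
$$
Hence the closed forms $R^{w_-(k)-Q}\omega_R$ are bounded in $W^{N,1}$, while all their primitives have norm at least $R^\epsilon/C$ in $L^q(B(R))$. Take $R_i=4^{i/\epsilon}$, move the balls $B(R_i)$ far apart by left translations, and add the corresponding forms with coefficients $2^{-i}$. The sum is a closed form in $W^{N,1}$ with no primitive in $L^q$.
\end{proof}

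\begin{ese}
Free nilpotent groups of step $s\geq2$. Here $H^1(\g)$ has weight $1$ and $H^2(\g)$ has weight $s+1$, that of the defining relations. In degrees $2$ and $n-1$, the $\ell^{q,1}$ cohomology vanishes if and only if $q\geq Q/(Q-s)$. For the Cartan group, all degrees are pure, with weights $0,1,4,6,9,10$.
\end{ese}

\begin{ese}
Engel group, degree $2$. The Carnot weights give $q_2=7/4$. The weights $(1,2,3,4)$ do better: they give vanishing for $q\geq5/3$ and nonvanishing for $q<10/7$.
\end{ese}

\subsection{The $L^1$-Poincar\'e inequality for Rumin forms}

\begin{proof}[Proof of Corollary \ref{poincare}]
By \cite[Theorem 1]{Ru}, there are chain maps $\mathsf i$ from Rumin's complex to de Rham's, and $\mathsf p$ in the other direction, with $\mathsf p\mathsf i=1$. Both are left-invariant differential operators which commute with dilations.

Let $\omega$ be a $d_c$-closed $L^1$ Rumin $k$-form. The operator $P_1\mathsf i$ is a convolution with a smooth compactly supported kernel. So $P_1\mathsf i\omega$ is closed and its $W^{N,1}$ norm is at most $C_N\|\omega\|_1$. Applying \eqref{estimate} and then $\mathsf p$, we get a Rumin form $\phi_1$ such that
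$$
d_c\phi_1=\mathsf pP_1\mathsf i\omega,\qquad\|\phi_1\|_{q_k}\le C\|\omega\|_1.
$$
Apply this to $\delta_t^*\omega$, and use $P_1\delta_t^*=\delta_t^*P_t$. By purity, $\delta_t^*$ multiplies the $L^1$ norm of Rumin $k$-forms and the $L^{q_k}$ norm of Rumin $(k-1)$-forms by the same factor $t^{w_+(k)-Q}$. For every $t>0$ we thus obtain $\phi_t$ with $d_c\phi_t=\mathsf pP_t\mathsf i\omega$ and $\|\phi_t\|_{q_k}\le C\|\omega\|_1$. As $t\to0$, $\mathsf pP_t\mathsf i\omega$ tends to $\omega$ in the sense of distributions. Since $1<q_k<\infty$, a subsequence of $\phi_t$ converges weakly, and its limit is the required primitive.
\end{proof}

\section{Averages on filiform and quaternionic groups}\label{examples}

\subsection{Homogeneity at infinity}

In this section $\g=\g_0$. A smooth function $f$ has \emph{degree $m$ at infinity} if, outside a compact set, it agrees with a function homogeneous of degree $m$ under the dilations. Then $X_if$ has degree $m-\nu_i$ at infinity. If $m-\nu_i<-Q$, then $X_if$ lies in every $W^{N,1}$, and its integral is zero because
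$$
\int\chi_RX_if=-\int fX_i\chi_R=O(R^{Q+m-\nu_i}).
$$
Call a form \emph{negligible} if its coefficients are sums of such functions $X_if$.

\begin{lemma}\label{criterion}
Let $a$ be a closed left-invariant $k$-form with nonzero class in $H^k(\g)$, and let $h\in C_c^\infty(G)$ have nonzero integral. If $\omega$ is closed and $\omega-ha$ is negligible, then $\omega$ lies in every $W^{N,1}$ and has a nonzero average.
\end{lemma}

\begin{proof}
By Poincar\'e duality, there is a closed left-invariant $\beta$ such that $a\wedge\beta$ is the volume form. Then $\int\omega\wedge\beta=\int h$.
\end{proof}

\begin{lemma}\label{flux}
If $X_1$ and $X_2$ generate $\g$, there are functions $u_1,u_2$, of degrees $\nu_1-Q$ and $\nu_2-Q$ at infinity, such that $X_1u_1+X_2u_2=\eta$.
\end{lemma}

\begin{proof}
The function $f=\int_1^\infty R^{-Q}\,\eta\circ\delta_{1/R}\,\frac{dR}R$ is smooth. It has degree $-Q$ at infinity, since outside $B(1)$ the integral may start at $0$. Also
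$$
\operatorname{div}(fE)=Qf+Ef=-\int_1^\infty\frac\partial{\partial R}\big(R^{-Q}\eta\circ\delta_{1/R}\big)\,dR=\eta.
$$
Write $fE=\sum f_iX_i$. Then $f_i$ has degree $\nu_i-Q$ at infinity, and $\sum X_if_i=\eta$ because the $X_i$ are divergence free. Each $X_i$ is a linear combination of words of weight $\nu_i$ in $X_1$ and $X_2$. It remains to group the terms according to their first letter.
\end{proof}

\subsection{Filiform groups}

The model filiform group of dimension $n$ is defined by
$$
d\theta^1=d\theta^2=0,\qquad d\theta^i=\theta^1\wedge\theta^{i-1}\quad(3\le i\le n).
$$
It is a Carnot group generated by $X_1$ and $X_2$, but we use the grading $\nu_i=i$. Let $V$ be the span of $\theta^2,\dots,\theta^n$. On the exterior algebra $\Lambda V$ we have $d=\theta^1\wedge D$, where $D$ is the derivation of degree $0$ given by $D\theta^2=0$ and $D\theta^i=\theta^{i-1}$ for $i\geq3$.

\begin{prop}\label{filiform}
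Let $k\geq2$. If some $c\in\Lambda^{k-1}V$ lies in the kernel of $D$ but not in its image, then the averaging pairing of the model filiform group is nonzero in degree $k$. This happens for $(n,k)=(5,3)$, $(7,3)$ and $(8,5)$.
\end{prop}

\begin{proof}
The form $\theta^1\wedge c$ is closed, and its class is nonzero because $c\notin\operatorname{im}D$. Write $\iota_i=\iota_{X_i}$. For $2\le i<n$ we have $[D,\iota_i]=-\iota_{i+1}$, hence
$$
D(\theta^{i+1}\wedge\iota_ic)=\theta^i\wedge\iota_ic-\theta^{i+1}\wedge\iota_{i+1}c.
$$
So the $n-1$ forms $\theta^i\wedge\iota_ic$ are congruent modulo $\operatorname{im}D$. Their sum is $(k-1)c$. With $c'=\frac{n-1}{k-1}\iota_2c$, we thus have $\theta^2\wedge c'=c+D\gamma$ for some $\gamma\in\Lambda^{k-1}V$. Take $u_1,u_2$ from Lemma \ref{flux} and set
$$
\omega=d\big(u_1\,c-u_2\,\theta^1\wedge c'-(X_2u_2)\,\gamma\big).
$$
Since $c$ and $\theta^1\wedge c'$ are closed and $d\gamma=\theta^1\wedge D\gamma$,
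\begin{align*}
\omega={}&(X_1u_1+X_2u_2)\,\theta^1\wedge c+\sum_{i\geq2}(X_iu_1)\,\theta^i\wedge c\\
&+\sum_{i\geq3}(X_iu_2)\,\theta^1\wedge\theta^i\wedge c'-\sum_{i\geq1}(X_iX_2u_2)\,\theta^i\wedge\gamma.
\end{align*}
The first term is $\eta\,\theta^1\wedge c$. The coefficients in the three sums have degrees $1-i-Q$, $2-i-Q$ and $-i-Q$ at infinity, all less than $-Q$. So the sums are negligible, and Lemma \ref{criterion} applies.

To find $c$, note that $D$ is a single Jordan block on $V$. It is therefore part of an irreducible representation of $\mathfrak{sl}_2(\R)$ of dimension $n-1$. By complete reducibility, any nonzero invariant vector in $\Lambda^{k-1}V$ will do. For $n=5$ and $n=7$, the representation has even dimension, hence is symplectic, and $\Lambda^2V$ contains an invariant. (For $n=5$, it is $\theta^2\wedge\theta^5-\theta^3\wedge\theta^4$.) For $n=8$, the dimension of the invariants in $\Lambda^4V$ is the number of $4$-element subsets of $\{-3,\dots,3\}$ with sum $0$, minus the number with sum $1$. This is $5-4=1$.
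\end{proof}

\subsection{The quaternionic Heisenberg group and its extensions}

Consider Carnot groups, with their usual weights, whose first layer has basis $X_1,\dots,X_4$, whose second layer has basis $X_5,X_6,X_7$, and in which
\begin{equation}\label{selfdual}
[X_1,X_2]+[X_3,X_4]=[X_1,X_3]-[X_2,X_4]=[X_1,X_4]+[X_2,X_3]=0.
\end{equation}
The one of step $2$ is the $7$-dimensional quaternionic Heisenberg group.

\begin{prop}\label{quaternionic}
On every such group, the averaging pairing is nonzero in degree $2$. Such groups exist in every dimension $n\geq7$.
\end{prop}

\begin{proof}
Write $\theta^{il}=\theta^i\wedge\theta^l$. By \eqref{selfdual}, the forms $d\theta^5,d\theta^6,d\theta^7$ span the orthogonal complement, among $2$-forms of weight $2$, of
$$
a=\theta^{12}+\theta^{34},\qquad a'=\theta^{13}-\theta^{24},\qquad a''=\theta^{14}+\theta^{23}.
$$
In particular, $a$ is closed and its class is nonzero.

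Since $Q>2$, the sub-Laplacian $\Delta=X_1^2+\dots+X_4^2$ has a fundamental solution which is smooth away from the origin and homogeneous of degree $2-Q$ \cite[Theorem 2.1]{Fo}. Let $u$ be its product with $1-\chi$. Then $u$ has degree $2-Q$ at infinity, and $\Delta u$ is compactly supported with integral $1$. Put
$$
\phi=(X_1u)\theta^2-(X_2u)\theta^1+(X_3u)\theta^4-(X_4u)\theta^3.
$$
The scalar products of $d\phi$ with $a$, $a'$ and $a''$ are respectively
$$
\Delta u,\qquad-\big([X_1,X_4]+[X_2,X_3]\big)u=0,\qquad\big([X_1,X_3]-[X_2,X_4]\big)u=0.
$$
So the part of weight $2$ of $d\phi$ is $\frac12(\Delta u)a+\sum_{s=5}^7f_s\,d\theta^s$, where each $f_s$ has degree $-Q$ at infinity. Therefore
$$
d\Big(\phi-\sum_{s=5}^7f_s\theta^s\Big)=\tfrac12(\Delta u)\,a+\sum_{i\geq5}\theta^i\wedge X_i\phi-\sum_{s=5}^7df_s\wedge\theta^s.
$$
The coefficients of $\phi$ have degree $1-Q$ at infinity and $\nu_i\geq2$ for $i\geq5$. Hence both sums are negligible, and Lemma \ref{criterion} applies.

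Let $\mathfrak y$ be the graded Lie algebra with generators $X_1,\dots,X_4$ and relations \eqref{selfdual}. Its first two layers have dimensions $4$ and $3$. Its enveloping algebra has four generators and three quadratic relations, so the dimensions $e_i$ of its graded pieces satisfy the Golod--Shafarevich inequality $e_i\geq4e_{i-1}-3e_{i-2}$. As $e_0=1$ and $e_1=4$, we get $e_i-e_{i-1}\geq3^i$. By the Poincar\'e--Birkhoff--Witt theorem, $\mathfrak y$ is infinite dimensional. Dividing it by a subspace of one layer of weight at least $3$, and by all higher layers, we reach every dimension $n\geq7$.
\end{proof}

\subsection{All intermediate degrees}

\begin{proof}[Proof of Theorem \ref{survive}]
Part (i) follows from Theorem \ref{averages} and Examples \ref{extreme} and \ref{four}. Part (ii) is contained in Propositions \ref{filiform} and \ref{quaternionic}.

For (iii), let $h\in C_c^\infty(\R)$ have integral $1$. If $\omega$ has a nonzero average on $G$, then $\omega\wedge h(t)\,dt$ has a nonzero average on $G\times\R$, against the same invariant form. So from one example we get examples in all higher degrees with the same value of $j=n-k$. Let $n\geq8$ and $2\le k\le n-2$. If $j\geq5$, start from Proposition \ref{quaternionic} in dimension $j+2$. If $j=2$, $3$ or $4$, then $k\geq6$, $5$ or $4$ respectively. In these cases, start from Proposition \ref{filiform} with the pair $(5,3)$, $(8,5)$ or $(7,3)$ respectively.
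\end{proof}

\end{document}
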